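\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Kh}{\widehat{\mathcal K}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\V}{\mathbb V}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Hyperspaces of smooth convex bodies as $O(n)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the $O(n)$-equivariant homeomorphism type of the pair formed by the convex compacta in $\R^n$ and the positively curved $C^\infty$ bodies. We do the same for the $C^{k,\alpha}$ bodies, for every $k\ge1$ and every $\alpha$. The models are three standard subsets of a product of disks with a linear action. Passing to congruence classes preserves the homeomorphism type of these pairs if and only if $n\ge3$. This answers questions of Belegradek.
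\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. By a \emph{hyperspace} we mean a family of compacta in $\R^n$ topologized by the Hausdorff distance. Let $\K_s$ be the hyperspace of nonempty compact convex sets whose Steiner point is the origin $o$. For $k\ge1$ and $\alpha\in[0,1]$ let $\B^{k,\alpha}\subset\K_s$ consist of the convex bodies with $C^{k,\alpha}$ boundary, and put $\B^k=\B^{k,0}$ and $\B^\infty=\bigcap_k\B^k$. For $2\le k\le\infty$ let $\B^k_p$ consist of the bodies in $\B^k$ of positive Gaussian curvature, and put $\B_p=\B^\infty_p$.

Homeomorphism types were found for the hyperspace of convex compacta in~\cite{NQS}, for convex bodies in~\cite{AJ}, and for strictly convex bodies in~\cite{Baz}. Belegradek~\cite[Theorem 1.1]{Be1} proved that the pair $(\K_s,\B_p)$ is homeomorphic to $(Q^\omega\setminus\{\mathrm{pt}\},\Sigma^\omega)$. Here $Q=[-1,1]^\omega$, the set $\Sigma\subset Q$ consists of the sequences of supremum norm $<1$, and the deleted point lies outside $\Sigma^\omega$. In~\cite{Be2} he treated the bodies in $\R^3$ whose boundaries have smooth intrinsic metric. The homeomorphisms in these two papers disregard the action of $O(n)$, and the quotients are described there only at the bodies without symmetries.

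Our goal is an equivariant version of Belegradek's theorem that covers the whole scale of smoothness. Let $V_l$ be the space of spherical harmonics of degree $l$ on the unit sphere $\Sp\subset\R^n$, with the $L^2$ norm $|\cdot|$ of the invariant probability measure. It is an irreducible representation of $O(n)$. Let $\mathbb D_l$ be its closed unit disk, and consider the $O(n)$-spaces
\begin{gather*}
\bQ=\mathbb D_0\times\mathbb D_2\times\mathbb D_3\times\cdots,\qquad
\bs=\{x\in\bQ: |x_l|<1\text{ for all }l\},\\
\bS=\{x\in\bQ:\sup\nolimits_l|x_l|<1\},\qquad
\bc=\{x\in\bs:|x_l|\to0\}.
\end{gather*}
Set $*=(1,0,0,\dots)\in\bQ$. Our main result is the following.

\begin{thm}\label{main}
Let $G\le O(n)$ be a closed subgroup, and let $\D$ be a $G$-invariant hyperspace with $\B_p\subset\D\subset\B^1$. There is a $G$-equivariant homeomorphism $\K_s\to\bQ\setminus\{*\}$ that takes $\D$ onto
\begin{enumerate}
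\item $\bc$, if $\D$ is $F_{\sigma\delta}$ and $\B^k_p\subset\D\subset\B^k$ for some $2\le k\le\infty$;
\item $\bS$, if $\D$ is $\sigma$-compact;
\item $\bs$, if $\D$ is $G_\delta$.
\end{enumerate}
In particular, with $G=O(n)$, case \textup{(1)} applies to $\B^k_p$ and $\B^k$ for all $2\le k\le\infty$, case \textup{(2)} applies to $\B^{k,\alpha}$ for all $k\ge1$ and $\alpha>0$, and case \textup{(3)} applies to $\B^1$.
\end{thm}

Without the action, $\bc$, $\bS$, $\bs$ are homeomorphic to $\Sigma^\omega$, $\Sigma$, $\ell^2$, respectively; for $\bc$ see~\cite{DMM}, or compare the case $\D=\B_p$ with~\cite{Be1}. In each case the assumption on the Borel class is necessary. For example, a hyperspace between $\B_p$ and $\B^\infty$ is homeomorphic to $\Sigma^\omega$ if and only if it is $F_{\sigma\delta}$.

The available theory of equivariant Hilbert cube manifolds~\cite{Ag2} is modelled on a product in which every irreducible representation occurs infinitely often. In $\bQ$ no representation occurs twice, and the fixed point set of $O(n)$ is only an arc. We replace linear repetition by a nonlinear one: a nonconstant polynomial on $\Sp$ can be recovered from the high harmonics of a large odd power of it (Lemma~\ref{powers}). With this in hand we adapt the classical arguments of Keller, Klee and Anderson, for which see~\cite{BP,Ch}, and the uniqueness proof for absorbing sets~\cite{BM,DMM,BRZ}. An equivariant form of Keller's theorem was first obtained by Ageev~\cite{Ag1}. The series of bump functions in Section~\ref{sec:abs} is in the spirit of~\cite{BB}.

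Having a linear model, we can also determine the orbit spaces.

\begin{thm}\label{quot}
Let $G$ and $\D$ be as in one of the cases of Theorem~\ref{main}.
\begin{enumerate}
\item If $n\ge3$ or $G$ is finite, then some homeomorphism $\K_s/G\to\K_s$ takes $\D/G$ onto $\D$.
\item If $n=2$ and $G$ is infinite, then neither $\K_s/G$ nor $\D/G$ is topologically homogeneous. The class of the unit disk is not a $Z$-set in $\K_s/G$, and its complement is not contractible.
\end{enumerate}
\end{thm}

Thus Belegradek's theorem remains true modulo congruence precisely when $n\ge3$. Quotients of the hyperspace of all convex compacta by groups that are not transitive on $\Sp$ were identified in~\cite{AJ}. For transitive groups we use Oliver's transfer~\cite{Ol,LMM}, following the pattern of the proof of the Conner conjecture. Part (2) parallels the known behavior of the planar Banach--Mazur compactum~\cite{AB,An00}.

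The introduction of~\cite{Be1} ends with six questions. In the labelling of the May 2017 arXiv version, the answers are as follows.
\begin{enumerate}
\item[(a)] $\B^\infty$ is homeomorphic to $\Sigma^\omega$. (This nonequivariant statement may also be within reach of the method of~\cite{Be2}.)
\item[(b)] $\K_s/O(n)$ and $\B_p/O(n)$ are homogeneous for $n\ge3$, and neither is for $n=2$.
\item[(c)] The class of the unit ball is a $Z$-set with contractible complement for $n\ge3$. Both properties fail for $n=2$.
\item[(d)] Every point of either quotient has a basis of contractible neighborhoods (Remark~\ref{nbhd}).
\item[(e)] The sets in $\K_s$ that lie in the unit ball form a space $O(n)$-homeomorphic to $\bQ$ (Theorem~\ref{cube}).
\item[(f)] A positive lower bound on the Gaussian curvature defines an equivariant absolute retract. This is independent of the theorems above (Remark~\ref{minkowski}).
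\end{enumerate}
The homeomorphism in Theorem~\ref{main} depends on $\D$. We do not address whether one homeomorphism can put all the $\B^{k,\alpha}$ in a standard position at once.

Sections~\ref{sec:not}--\ref{sec:conv} contain notation and preliminary lemmas. In Section~\ref{sec:keller} we linearize the action on $\K_s$, and in Section~\ref{sec:unknot} we prove an equivariant homeomorphism extension theorem for $\bQ$. Section~\ref{sec:abs} constructs the deformations of convex bodies on which everything rests. Theorems~\ref{main} and~\ref{quot} are proved in Sections~\ref{sec:pairs} and~\ref{sec:quot}.

\section{Notations and conventions}\label{sec:not}

Spaces are separable and metrizable, and maps are continuous. The letter $G$ denotes a closed subgroup of $O(n)$, and the words \emph{invariant} and \emph{equivariant} refer to $G$ unless another group is named. We write $\mathbb B$ for the closed unit ball of $\R^n$, and $a_+=\max(a,0)$.

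A \emph{polynomial} on $\Sp$ is a finite sum of spherical harmonics. Let $\V=\prod_{l\ne1}V_l$ with the product topology. For $x\in\V$ put
\[
\|x\|=\sup\nolimits_l|x_l|,\qquad x_{\le N}=\sum\nolimits_{l\le N}x_l .
\]
A continuous function on $\Sp$ with no $V_1$-component is regarded as a point of $\V$ by means of its harmonic expansion. The cube $\bQ\subset\V$ carries the invariant metric $d(x,y)=\sum_l2^{-l}|x_l-y_l|$.

Let $\Kh=\K_s\cup\{\infty\}$ be the one-point compactification of $\K_s$. In both $\bQ$ and $\Kh$ we denote the fixed point set of the \emph{full} group $O(n)$ by $F$. In $\bQ$ it is the arc $\mathbb D_0\times\{0\}$. In $\Kh$ it is the arc of balls $r\mathbb B$, $0\le r\le\infty$.

\section{An equivariant dictionary of infinite dimensional topology}\label{sec:dict}

Let $X$ be a compact $G$-space with a distinguished closed invariant subset $F$. A compact invariant subset of $X\setminus F$ is called \emph{admissible}. If $D\subset X$ is invariant and $\sigma$-compact, then $D\setminus F$ is a countable union of admissible sets.

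An admissible set $A$ is a \emph{$Z_G$-set} if, for each admissible $Y$, the inclusion $Y\to X$ is a uniform limit of equivariant maps into $X\setminus A$.

\begin{lem}\label{baire}
An admissible set that is covered by countably many $Z_G$-sets is a $Z_G$-set.
\end{lem}

\begin{proof}
For admissible $Y$, the equivariant maps $Y\to X\setminus F$ form an open subset of the complete space of equivariant maps $Y\to X$. Within this subset, the maps that miss a given $Z_G$-set are open and dense. Apply the Baire theorem.
\end{proof}

A \emph{separating deformation} of an admissible set $Y$ is an equivariant homotopy $f_t\colon Y\to X$, $t\in[0,1]$, such that $f_0$ is the inclusion and
\[
f_t(y)=f_{t'}(y')\ \text{ with }t,t'>0\quad\Longrightarrow\quad y=y'.
\]
Let $\C_0$ be the class of pairs $(Y,Y)$ with $Y$ admissible. Let $\C_2$ be the class of pairs $(Y,T)$ with $Y$ admissible and $T\subset Y$ an invariant $F_{\sigma\delta}$ set. If $\C$ is one of these classes, we call an invariant set $D\subset X$ \emph{$\C$-absorbing} when the following two conditions hold.
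\begin{itemize}
\item[(A1)] $D\setminus F$ is covered by countably many $Z_G$-sets $A$ with $(A,A\cap D)\in\C$.
\item[(A2)] For each $(Y,T)\in\C$ there is a separating deformation of $Y$ such that $f_t^{-1}(D)=T$ for all $t>0$, and $\bigcup_{t>0}f_t(Y)\setminus F$ is covered by countably many $Z_G$-sets.
\end{itemize}
All these notions are preserved by equivariant homeomorphisms of pairs $(X,F)$. The next lemma is classical when $G$ is trivial.

\begin{lem}\label{null}
If $(Y,T)\in\C_2$, then there are invariant maps $a_j\colon Y\to[0,1]$ such that $T=\{y:a_j(y)\to0\}$.
\end{lem}

\begin{proof}
By a theorem of Saint Raymond~\cite[24.20]{Ke}, a subset of a compactum is $F_{\sigma\delta}$ if its preimage under a continuous surjection from a compactum is $F_{\sigma\delta}$. Passing to $Y/G$, we may therefore assume that $G$ is trivial.

Write $T=\bigcap_i\bigcup_m C_{i,m}$ with $C_{i,m}$ compact and increasing in $m$. On each $Y\setminus C_{i,m}$ choose a countable locally finite family of compactly supported maps to $[0,2^{-i}]$ whose pointwise maximum is $2^{-i}$, and extend them by zero. List all these functions as $a_j$, adding zero functions if necessary. If $y\in T$, then for each $i$ only finitely many of the corresponding functions are nonzero at $y$. If $y\notin T$, then for some $i$ infinitely many of them equal $2^{-i}$ at $y$.
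\end{proof}

We also use the Tietze--Gleason theorem: an equivariant map from a closed invariant subset into a finite-dimensional orthogonal representation, or into a closed ball about its origin, extends equivariantly. (Extend, and then average over $G$.)

\section{Convex geometry and spherical harmonics}\label{sec:conv}

Let $h_K$ be the support function of $K$, restricted to $\Sp$. The map $K\mapsto h_K$ is an $O(n)$-equivariant, Minkowski linear, isometric embedding into $C(\Sp)$. The Steiner point $s(K)$ lies in the relative interior of $K$, and it equals $o$ exactly when $h_K$ has no $V_1$-component. We need the following standard facts; see~\cite[Sections 1.7, 2.2, 2.5]{Sch}.
\begin{itemize}
\item If $\varphi$ ranges over a bounded subset of $C^{1,1}(\Sp)$, then there is a constant $L$ such that every $L+\varphi$ is a support function.
\item A convex body is $C^1$ if and only if each boundary point has a single outer unit normal. This holds if the body has a ball as a Minkowski summand.
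\item Let $2\le k\le\infty$. If $K\in\B^k_p$, then $h_K$ is $C^k$. Conversely, if $K\in\K_s$ has a ball as a summand and $h_K$ is $C^k$, then $K\in\B^k_p$.
\end{itemize}

Set $\cL=\{K\in\K_s:h_K\in C^{1,1}(\Sp)\}$. Then
\begin{equation}\label{lip}
\B^k\cap\cL=\B^k_p\qquad(2\le k\le\infty).
\end{equation}
Indeed, for $K\in\B^k\cap\cL$ the gradient of the homogeneous support function is a Lipschitz inverse of the Gauss map, so the differential of the Gauss map is invertible.

The following is a polynomial variant of Schneider's regularization.

\begin{lem}\label{reg}
There is an $O(n)$-equivariant homotopy $q_t\colon\K_s\to\K_s$ such that $q_0$ is the identity and $h_{q_t(K)}$ is a polynomial for all $t>0$.
\end{lem}

\begin{proof}
Let $\mu_m$ be the probability measure on $O(n)$ with density proportional to $(n+\operatorname{tr}\gamma)^m$, and set $A_m\varphi=\int\gamma\varphi\,d\mu_m(\gamma)$ for $\varphi\in C(\Sp)$. The density is a finite linear combination of characters. Hence $A_m$ is equivariant, acts on each $V_l$ by a scalar, and kills all but finitely many $V_l$. It has norm one and preserves support functions. The measures $\mu_m$ concentrate at the identity, so $A_m\varphi\to\varphi$ uniformly. Put $q_{1/m}=A_m$ and interpolate linearly in $t$.
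\end{proof}

\begin{lem}\label{borel}
If $k\ge1$ and $\alpha>0$, then $\B^{k,\alpha}$ is $\sigma$-compact. If $2\le k\le\infty$, then $\B^k$ and $\B^k_p$ are $F_{\sigma\delta}$. The hyperspace $\B^1$ is $G_\delta$.
\end{lem}

\begin{proof}
The convex bodies form an open subset of the locally compact space $\K_s$. On this subset the radial function $\rho_K\in C(\Sp)$ depends continuously on $K$, and it has the same smoothness as $\partial K$.

For $\alpha>0$ the set $C^{k,\alpha}(\Sp)$ is $\sigma$-compact in $C(\Sp)$ by the Arzel\`a--Ascoli theorem. Hence $\B^{k,\alpha}$ is $\sigma$-compact, and so is $\cL$. For finite $k$, a function $\rho$ is $C^k$ if and only if $(A_m\rho)_m$ is a Cauchy sequence in $C^k(\Sp)$, which is an $F_{\sigma\delta}$ condition on $\rho\in C(\Sp)$. Thus $\B^k$ and $\B^\infty$ are $F_{\sigma\delta}$, and by \eqref{lip} so is $\B^k_p$.

Finally, $\K_s\setminus\B^1$ is the union over $m$ of the closed sets consisting of those $K$ that have, at some point, two outer unit normals at distance at least $1/m$.
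\end{proof}

Define integers by $N_0=2$, $m_j=2N_j+1$ and $N_{j+1}=m_jN_j$. The \emph{$j$th block} is
\[
W_j=\bigoplus\nolimits_{N_j<l\le N_{j+1}}V_l .
\]
Let $\phi_j\colon\V\to W_j$ send $x$ to the $W_j$-component of the polynomial $(x_{\le N_j})^{m_j}$. This map is $O(n)$-equivariant and homogeneous of degree $m_j$, and it vanishes on the constants $V_0$.

\begin{lem}\label{powers}
Let $x,x'\in\V$.
\begin{enumerate}
\item If $x_{\le N_j}\notin V_0$ and $\phi_j(x)=\phi_j(x')$, then $x_{\le N_j}=x'_{\le N_j}$. In particular, $\phi_j(x)\ne0$ whenever $x_{\le N_j}\notin V_0$.
\item If $x\notin V_0$, $t,t'>0$, and $t\phi_j(x)=t'\phi_j(x')$ for infinitely many $j$, then $x=x'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $u=x_{\le N_j}$, $v=x'_{\le N_j}$ and $m=m_j$. By assumption $u^m-v^m$ has degree at most $N_j$. Suppose $u\ne v$. Choose $a\in\Sp$ with $u(a)\ne v(a)$, then $b\in\Sp$ with $u(b)\ne u(a)$, and restrict to a great circle through $a$ and $b$. There $u$ and $v$ are real-valued Laurent polynomials in $z=e^{i\theta}$. Let $p\ge1$ be the largest exponent that occurs in either of them, so that all exponents lie in $[-p,p]$.

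Since $m$ is odd, the product
\[
u^m-v^m=\prod\nolimits_{\zeta^m=1}(u-\zeta v)
\]
is nonzero at $a$. The coefficient of $z^p$ vanishes in at most one factor, and the top exponent of that factor is at least $-p$. So the top exponent of the product is at least $(m-2)p>N_j$, a contradiction.

(2) By homogeneity and (1), we have $t^{1/m_j}x_{\le N_j}=(t')^{1/m_j}x'_{\le N_j}$ for infinitely many $j$. Let $j\to\infty$.
\end{proof}

If $Y\subset\V\setminus V_0$ is compact, then for all large $j$ we have $y_{\le N_j}\notin V_0$ for every $y\in Y$. We use this repeatedly.

\section{The hyperspace of convex compacta as a product of disks}\label{sec:keller}

The next proof is Keller's, carried out one representation at a time; cf.~\cite[Chapter III]{BP} and~\cite{Ag1}.

\begin{lem}\label{keller}
Let $C\subset\V$ be compact, convex and $O(n)$-invariant. Suppose that for each $N$ the set $\{x_{\le N}:x\in C\}$ is a neighborhood of $0$ in $\bigoplus_{l\le N,\,l\ne1}V_l$. Then $C$ is $O(n)$-homeomorphic to $\bQ$.
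\end{lem}

\begin{proof}
Note that $0\in C$. Choose $w_l>0$ such that $|x|_w^2=\sum w_l|x_l|^2$ converges uniformly on $C$, and let $p$ be the gauge of $C$. The map $x\mapsto x/(1+|x|_w)$ is an $O(n)$-homeomorphism of $C$ onto the convex set
\[
C'=\{x\in C:p(x)+|x|_w\le1\}.
\]
This set contains a positive multiple of $C$, so its projections $C_N=\{x_{\le N}:x\in C'\}$ are neighborhoods of $0$. By strict convexity of $|\cdot|_w$, the midpoint of two distinct points of $C'$ lies in $\lambda C'$ for some $\lambda<1$. Hence each boundary point of $C_N$ has exactly one preimage in $C'$.

Let $l$ be the index that follows $N$, and let $M(x)\subset V_l$ be the fiber of $C_l\to C_N$ over $x$. It is a point if $x\in\partial C_N$, and a convex body if $x$ is interior. The interior of $C_l$ consists of the interior points of the fibers of the second kind. The fiber is upper semicontinuous in $x$ by compactness. It is lower semicontinuous at boundary points because there it is a point, and at interior points because
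\[
M((1-\e)x+\e x')\supset(1-\e)M(x)+\e M(x').
\]
So $M(x)$ is continuous in the Hausdorff metric.

If $M\subset V_l$ is a convex body, let $\Phi_M\colon\mathbb D_l\to M$ be the radial homeomorphism that sends $0$ to the Steiner point of $M$ and is affine on each radius. If $M$ is a point, let $\Phi_M$ be constant. Then $\Phi_M(v)$ is jointly continuous and equivariant in $(M,v)$. Start with an affine homeomorphism $\Psi_0\colon\mathbb D_0\to C_0$, and define inductively
\[
\Psi_l(y,v)=\bigl(\Psi_N(y),\ \Phi_{M(\Psi_N(y))}(v)\bigr).
\]
In the limit we get an $O(n)$-equivariant surjection $\Psi\colon\bQ\to C'$. We have $\Psi(y)=\Psi(y')$ if and only if $y$ and $y'$ agree up to and including the first index $l$ with $|y_l|=1$, or agree everywhere if there is no such index.

This equivalence relation does not depend on $C$. So all sets $C$ as in the lemma are $O(n)$-homeomorphic to the same quotient of $\bQ$, and $\bQ$ is one of these sets.
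\end{proof}

\begin{thm}\label{cube}
The hyperspace $\{K\in\K_s:K\subset\mathbb B\}$ is $O(n)$-homeomorphic to $\bQ$. There is also an $O(n)$-homeomorphism $\Kh\to\bQ$ that sends $\infty$ to $*$.
\end{thm}

\begin{proof}
The map $K\mapsto h_K-\frac12$ embeds the first space onto a compact convex subset of $\V$. Lemma~\ref{keller} applies, because a small polynomial of bounded degree added to $\frac12$ gives the support function of a subset of $\mathbb B$.

For the second claim, let $C$ be the set of functions $v$ of mean zero such that $1+v=h_K$ for some $K\in\K_s$. It is convex, and it is compact by the Blaschke selection theorem. For $K\in\K_s$ other than $\{o\}$ we can write uniquely $h_K=r(1+v)$ with $r>0$ and $v\in C$. Send $K$ to $\tau+(1-|\tau|)v$, where $\tau=\frac{r-1}{r+1}$, and send $\{o\}$ to $-1$ and $\infty$ to $1$. This is an $O(n)$-homeomorphism of $\Kh$ onto the convex hull of $C\cup\{\pm1\}$, to which Lemma~\ref{keller} applies. The resulting homeomorphism $\Kh\to\bQ$ takes the arc $F$ onto the arc $F$. Reflecting $\mathbb D_0$ if necessary, it takes $\infty$ to $*$.
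\end{proof}

\section{Unknotting of invariant $Z$-sets}\label{sec:unknot}

Let $\cH$ be the group of equivariant homeomorphisms of $\bQ$ that fix $F$ pointwise. With the uniform topology it is a completely metrizable topological group.

Identify the interior of $\mathbb D_l$ with $V_l$ by $x\mapsto x/(1-|x|)$. Translations of $V_l$ then extend to $\mathbb D_l$ by the identity on the boundary. This gives a continuous action $(x,v)\mapsto x\oplus v$ of the additive group $\V$ on $\bQ$, which is $O(n)$-equivariant in $(x,v)$ and simply transitive on $\bs$. For $x,y\in\bs$ define $y\ominus x\in\V$ by $x\oplus(y\ominus x)=y$.

\begin{lem}\label{klee}
For every admissible $A\subset\bs$ and every $\e>0$ there is $\delta>0$ such that each equivariant embedding $f\colon A\to\bs$ that is $\delta$-close to the inclusion extends to an element of $\cH$ that is $\e$-close to the identity.
\end{lem}

\begin{proof}
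Choose $J\ge1$ so large that the coordinates beyond $N_J$ contribute less than $\e/2$ to $d$, and $a_{\le N_J}\notin V_0$ for all $a\in A$. For small $\delta$ the latter also holds on $f(A)$. Let $\pi_0$ and $\pi_1$ be the projections to the product of the even blocks $j\ge J$ and of the odd blocks $j\ge J$, respectively.

Given constants $\lambda_j>0$, put
\[
g_0(x)=x\oplus\sum\nolimits_{j\ge J\text{ even}}\lambda_j\phi_j(x).
\]
Each block is translated by a function of the preceding coordinates. Hence $g_0$ is bijective, lies in $\cH$, and preserves $\bs$. The $j$th block of $A$ is bounded in the linear coordinates on $\bs$. Also, by Lemma~\ref{powers}(1), $\phi_j$ is injective and nonzero on the compact set $\{a_{\le N_j}:a\in A\}$. So if $\lambda_j$ is large enough, the $j$th block of $g_0(a)$ is nonzero and determines $a_{\le N_j}$ up to an error of $1/j$. With such constants, the map $\xi=g_0|_A$ has the property that $\pi_0\xi$ is injective and misses $0$.

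In the same way, using the odd blocks, we find $g_1\in\cH$ such that $\eta=g_1f$ has values in $\bs$, and $\pi_1\eta$ is injective and misses $0$.

Now we apply Klee's trick. By the Tietze--Gleason theorem there is an equivariant map $\psi$ on $\pi_0(\bQ)$, with values in $\pi_1(\V)$, such that
\[
\psi(0)=0,\qquad\psi(\pi_0\xi(a))=\pi_1\bigl(\eta(a)\ominus\xi(a)\bigr).
\]
The shear $\sigma(x)=x\oplus\psi(\pi_0x)$ lies in $\cH$, and $\pi_1\sigma\xi=\pi_1\eta$. Likewise there is an equivariant map $\chi$ on $\pi_1(\bQ)$, with values in $\ker\pi_1$, such that
\[
\chi(0)=0,\qquad\chi(\pi_1\eta(a))=\eta(a)\ominus\sigma\xi(a).
\]
Then $\sigma'(x)=x\oplus\chi(\pi_1x)$ lies in $\cH$, and $g_1^{-1}\sigma'\sigma g_0$ extends $f$.

Of these four maps only $\sigma'$ changes the coordinates $l\le N_J$. The prescribed values of $\chi$ in those coordinates are the ones of $f(a)\ominus a$, which tend to zero uniformly as $\delta\to0$. We choose the extension $\chi$ with the same bound. For small $\delta$ the composition is then $\e$-close to the identity.
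\end{proof}

Put $\partial_j=\{x\in\bQ:\|x_{\le N_j}\|=1\}$. These compact sets increase with $j$, and their union is $\bQ\setminus\bs$.

\begin{lem}\label{twist}
If $C$ is admissible and lies in some $\partial_i$, then $e(C)\subset\bs$ for some $e\in\cH$.
\end{lem}

\begin{proof}
We claim that there are arbitrarily large $j$, and elements of $\cH$ arbitrarily close to the identity, that move $C$ into $\partial_{j+1}\setminus\partial_j$.

Take $j\ge i$ so large that $\phi_j\ne0$ on $C$, and choose $\lambda$ with $\lambda\|\phi_j\|>2$ on $C$. Fix a small $\e>0$. For $x\in\bQ$ let $w$ be its $j$th block. If $\|x_{\le N_j}\|\ge1-\e$, write
\[
x_{\le N_j}=(1-\e+\e t)\theta,\qquad\|\theta\|=1,\quad t\in[0,1].
\]
Keep $\theta$ and the later blocks, and replace $(t,w)$ by the positive multiple of
\[
\bigl(t,\ w+\lambda t\phi_j(\theta)\bigr)
\]
that has the same value of $\max(t,\|w\|)$. Leave all other points of $\bQ$ fixed.

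The formula gives the identity when $t=0$ and on $F$, and it is inverted by changing the sign of $\lambda$. So it defines an element of $\cH$, which is close to the identity if $j$ is large and $\e$ is small. On $C$ we have $t=1$ and $\|w+\lambda\phi_j(\theta)\|>1$. Hence the new values satisfy $t<1$ and $\|w\|=1$. This proves the claim.

Iterating, we get $e_m\in\cH$ and $j_m\to\infty$ with $e_m(C)\subset\partial_{j_m+1}\setminus\partial_{j_m}$, where $e_{m+1}$ may be taken as close to $e_m$ as we like. Choose these maps so that they converge in a complete metric on $\cH$, and so that the limit lies in each of the open sets $\{e:e(C)\cap\partial_{j_m}=\emptyset\}$. The limit takes $C$ into $\bs$.
\end{proof}

\begin{lem}\label{push}
If $A\subset\bQ$ is a $Z_G$-set, then $\{h\in\cH:h(A)\subset\bs\}$ is dense in $\cH$.
\end{lem}

\begin{proof}
The set $\bQ\setminus(\bs\cup F)$ is a countable union of sets $C$ as in Lemma~\ref{twist}. By the Baire theorem it suffices to show that each open set $\{h:h(A)\cap C=\emptyset\}$ is dense. Since $h(A)$ is again a $Z_G$-set, it is enough to move $C$ off an arbitrary $Z_G$-set $A$ by an element of $\cH$ close to the identity. Conjugating by the map of Lemma~\ref{twist}, we may assume that $C\subset\bs$.

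Take an equivariant map $f\colon C\to\bQ\setminus A$ close to the inclusion. Choose $c_j>0$ with $\|c_j\phi_j\|\le\frac12$ on $C$. For large $J$ and small $\e>0$, the map
\[
x\longmapsto(1-\e)f(x)_{\le N_J}+\sum\nolimits_{j\ge J}c_j\phi_j(x)
\]
is close to $f$, and so it takes $C$ into $\bs\setminus A$. It is injective by Lemma~\ref{powers}(2). Extend it by Lemma~\ref{klee}.
\end{proof}

\begin{thm}\label{unknot}
For every $Z_G$-set $Y\subset\bQ$ and every $\e>0$ there is $\delta>0$ with the following property. Each equivariant homeomorphism $f$ of $Y$ onto a $Z_G$-set that is $\delta$-close to the inclusion extends to an element of $\cH$ that is $\e$-close to the identity.
\end{thm}

\begin{proof}
By Lemma~\ref{push} and conjugation we may assume that $Y\subset\bs$. By the same lemma there is $g\in\cH$, arbitrarily close to the identity, with $gf(Y)\subset\bs$. Extend $gf$ by Lemma~\ref{klee}, and compose with $g^{-1}$.
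\end{proof}

\section{On hyperspaces that are absorbing}\label{sec:abs}

We begin with the models, where the idea is easier to see. A point is first made finitely supported, and then its identity is recorded in infinitely many blocks.

\begin{lem}\label{model}
In $\bQ$ the sets $\bS$ and $\bQ\setminus\bs$ are $\C_0$-absorbing, and $\bc$ is $\C_2$-absorbing.
\end{lem}

\begin{proof}
Let $(Y,T)\in\C_2$, and let $a_j$ be as in Lemma~\ref{null}. In the sums below $j$ is restricted to be so large that $\phi_j\ne0$ on $Y$. Put $e_j=\phi_j/\|\phi_j\|$, and choose $c_j>0$ with $\|c_j\phi_j\|\le2^{-j-1}$ on $Y$. Define $r_t(y)$ by $r_t(y)_l=(1-t)(1-lt)_+\,y_l$. For $t>0$ it is finitely supported and has norm at most $1-t$. Set
\begin{align*}
f_t(y)&=r_t(y)+t\sum\nolimits_{j\text{ even}}c_j\phi_j(y),\\
f'_t(y)&=f_t(y)+\tfrac t2\sum\nolimits_{j\text{ odd}}a_j(y)e_j(y),\\
f''_t(y)&=f_t(y)+\sum\nolimits_{j\text{ odd}}\min\bigl(1,(tN_j-1)_+\bigr)e_j(y).
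\end{align*}
All three homotopies take values in $\bQ$. For the last one, note that $r_t$ vanishes in the $j$th block when $tN_j>1$. Applying Lemma~\ref{powers}(2) to the even blocks shows that all three are separating deformations.

Let $t>0$. Then $f_t(Y)$ and $f'_t(Y)$ lie in $\bS$, and $f'_t(y)\in\bc$ if and only if $y\in T$. The set $f''_t(Y)$ misses $\bs$. The deformations $f''$ and $f$ show that an admissible set is a $Z_G$-set if it lies in $\bs$ or if it misses $\bs$. This gives (A2) in all three cases. It also gives (A1), because $\bS$ and $\bQ\setminus\bs$ are $\sigma$-compact and $\bc$ is an $F_{\sigma\delta}$ subset of $\bS$.
\end{proof}

For convex bodies we record the identity in a real analytic term of the support function. The smoothness is prescribed by a second term, supported on a set of small measure. Analytic continuation keeps the two from interfering.

\begin{lem}\label{deform}
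Let $(Y,T)\in\C_2$ with $Y\subset\Kh$, and let $2\le k\le\infty$. For each of the following conditions there is a separating deformation $f_t\colon Y\to\K_s$ that satisfies it for all $t>0$:
\begin{enumerate}
\item[(i)] $f_t(Y)\subset\B_p$;
\item[(ii)] $f_t(Y)\subset\B^1\cap\cL$ and $f_t^{-1}(\B^k_p)=T$;
\item[(iii)] $f_t(Y)\cap\B^1=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The analytic term.} Each $\phi_j(h_K)$ is the restriction of a harmonic polynomial on $\R^n$ that depends continuously on $K$. Choose $c_j>0$ such that $|c_j\phi_j(h_K)|\le2^{-j}$ pointwise on the ball of radius $2$ in $\mathbb C^n$, for all $K\in Y$. Then the functions
\[
E_K=\sum\nolimits_jc_j\phi_j(h_K)
\]
are real analytic on $\Sp$, bounded in $C^2(\Sp)$, and continuous and equivariant in $K$.

\emph{The singular term.} Fix $N$ such that $u_K=(h_K)_{\le N}$ is nonconstant for all $K\in Y$. Each $u_K$ has a regular point. For a fixed $r\in\R$, the condition that $u_K$ takes the value $r$ at some regular point is open in $K$. So there is a finite set $R\subset\R$ such that every $u_K$ has a regular point $z_K$ with $u_K(z_K)\in R$. No continuity of $z_K$ is needed.

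Level sets of $u_K$ have measure zero. By compactness of $Y$ there is $\eta>0$, less than half the distance between any two points of $R$, such that for every $K\in Y$ the closed set
\[
\Omega_K=\{z\in\Sp:\operatorname{dist}(u_K(z),R)\le\eta\}
\]
has measure less than $\frac12$.

Next we define functions $b_K\colon\R\to\R$ supported in $[-1,1]$. In case (i) let $b_K=0$. In case (iii) let $b_K(x)=(1-|x|)_+$. In case (ii) take $a_j$ from Lemma~\ref{null}, fix a nonzero $C^\infty$ function $\beta$ supported in $(\frac12,1)$, and let
\[
b_K(x)=\sum_{j\ge1}\e_j(K)\beta(2^jx),\qquad
\e_j=\begin{cases}
2^{-jk}a_j&\text{if }k<\infty,\\[2pt]
2^{-j\left(2+(a_j+1/j)^{-1}\right)}&\text{if }k=\infty.
\end{cases}
\]
The terms have disjoint supports and $0\le\e_j\le4^{-j}$, so these $b_K$ are bounded in $C^{1,1}(\R)$. They are $C^\infty$ away from $0$. For finite $m\ge2$, the function $b_K$ is $C^m$ near $0$ if and only if $2^{jm}\e_j(K)\to0$. Hence it is $C^k$ near $0$ if and only if $K\in T$.

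In all three cases put
\[
\psi_K=\sum\nolimits_{r\in R}b_K\bigl((u_K-r)/\eta\bigr).
\]
This function vanishes off $\Omega_K$, and $K\mapsto\psi_K\in C(\Sp)$ is continuous and equivariant. In case (ii) the $\psi_K$ are bounded in $C^{1,1}(\Sp)$. Using $u_K$ as a local coordinate near $z_K$, we see in that case that $\psi_K$ is $C^k$ if and only if $K\in T$.

\emph{The deformation.} Choose a constant $L$ such that all $L-1+E_K$ are support functions, and in case (ii) also all $L-1+E_K+\psi_K$. For $t>0$ set
\begin{gather*}
g^0=h_{q_t(K)}+t(L+E_K),\qquad g=g^0+t\psi_K,\\
M=\{x\in\R^n:\langle x,z\rangle\le g(z)\text{ for all }z\in\Sp\},
\end{gather*}
and let $f_t(K)=M-s(M)$ and $f_0(K)=K$.

In cases (i) and (ii), $g$ is the support function of a body with summand $t\mathbb B$, and so $h_M=g$. In case (iii), $g^0$ is the support function of a body in $\K_s$, hence positive, and $\psi_K\ge0$. Therefore $g^0\le h_M\le g$. Here $M$ depends continuously on the positive function $g$, because multiplying $g$ by a positive constant dilates $M$, and increasing $g$ enlarges $M$.

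In all cases $h_M-h_{q_t(K)}=O(t)$ uniformly. So $f_t$ is an equivariant homotopy that starts at the inclusion. Moreover, $h_M=g^0$ off $\Omega_K$.

\emph{The deformation is separating.} Suppose $f_t(K)=f_{t'}(K')$ with $t,t'>0$. The open set $\Sp\setminus(\Omega_K\cup\Omega_{K'})$ is nonempty, and on it $tE_K-t'E_{K'}$ agrees with a polynomial. By analyticity this holds on all of $\Sp$. Therefore $t\phi_j(h_K)=t'\phi_j(h_{K'})$ for all large $j$, and Lemma~\ref{powers}(2) gives $K=K'$.

\emph{Smoothness.} In cases (i) and (ii) the body $f_t(K)$ has a ball as a summand, and its support function differs from $t\psi_K$ by a $C^\infty$ function. Conditions (i) and (ii) follow from the facts listed in Section~\ref{sec:conv}.

In case (iii) let $x\in\partial M$ have outer normal $z_K$. The function $g(z)-\langle x,z\rangle$ is nonnegative on $\Sp$. It vanishes at some $z'$, since otherwise $x$ would be an interior point of $M$. Then $z'$ is also an outer normal at $x$. Near $z_K$ this function is a smooth function minus $(t/\eta)|u_K-u_K(z_K)|$. As $z_K$ is a regular point of $u_K$, it cannot be a local minimum. Thus $z'\ne z_K$, and $M$ is not $C^1$.
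\end{proof}

\begin{thm}\label{hyper}
In cases \textup{(1)}, \textup{(2)}, \textup{(3)} of Theorem~\ref{main}, respectively, $\D$ is $\C_2$-absorbing, $\D$ is $\C_0$-absorbing, and $\Kh\setminus\D$ is $\C_0$-absorbing in $\Kh$.
\end{thm}

\begin{proof}
By (iii) and (i) of Lemma~\ref{deform}, an admissible set is a $Z_G$-set if it lies in $\B^1$ or if it misses $\B_p$. In particular, all three deformations of that lemma satisfy the covering requirement in (A2).

In case (1), $\D$ is an $F_{\sigma\delta}$ subset of the invariant $\sigma$-compact set $\B^{1,1}\subset\B^1$, which gives (A1). By \eqref{lip} we have $\D\cap\cL=\B^k_p$, so deformation (ii) gives (A2).

In case (2), $\D$ is a $\sigma$-compact subset of $\B^1$ that contains $\B_p$, and we use deformation (i). In case (3), $\Kh\setminus\D$ is $\sigma$-compact, misses $\B_p$ and contains $\K_s\setminus\B^1$, and we use deformation (iii).
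\end{proof}

\section{Homeomorphisms of pairs}\label{sec:pairs}

\begin{lem}\label{unique}
Let $\C$ be $\C_0$ or $\C_2$. If $D,D'\subset\bQ$ are $\C$-absorbing, then some $h\in\cH$ takes $D\setminus F$ onto $D'\setminus F$.
\end{lem}

\begin{proof}
Say that $h\in\cH$ \emph{matches} on a $Z_G$-set $Y_0$ if $(Y_0,Y_0\cap D)\in\C$ and $h(Y_0\cap D)=h(Y_0)\cap D'$. Suppose this holds, and let $A$ be one of the sets in (A1) for $D$. We claim that there is $h'\in\cH$, arbitrarily close to $h$ and equal to $h$ on $Y_0$, that matches on $Y=Y_0\cup A$.

Replacing $D$ by $h(D)$, we may assume that $h$ is the identity. By Lemma~\ref{baire}, $Y$ is a $Z_G$-set, and $(Y,Y\cap D)\in\C$. Let $f_t$ be the deformation that (A2) for $D'$ assigns to this pair. The function
\[
\mu(t)=t+\max\{d(f_{t'}(y),y):y\in Y,\ t'\le t\}
\]
is continuous and strictly increasing, with $\mu(0)=0$. For small $\delta>0$ put
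\[
\tau(y)=\mu^{-1}\bigl(\min(\delta,d(y,Y_0))\bigr),\qquad f(y)=f_{\tau(y)}(y).
\]
Then $f$ is equivariant, is $\delta$-close to the inclusion, and is the identity on $Y_0$. It takes $Y\setminus Y_0$ off $Y_0$, and it is injective on $Y\setminus Y_0$ because $f_t$ is separating. Also $f^{-1}(D')=Y\cap D$. For small $\delta$ the set $f(Y)$ misses $F$, and so it is a $Z_G$-set by (A2) and Lemma~\ref{baire}. Theorem~\ref{unknot} extends $f$ to the required $h'$.

The same claim holds for $h^{-1}$ with the roles of $D$ and $D'$ exchanged. Start with the identity and $Y_0=\emptyset$, and apply the two claims alternately to all the sets in (A1) for $D$ and for $D'$. We get increasing $Z_G$-sets $Y_i$ and a sequence $h_i$, Cauchy in a complete metric on $\cH$, such that $h_i$ matches on $Y_i$, $h_{i+1}=h_i$ on $Y_i$, and
\[
D\setminus F\subset\bigcup\nolimits_iY_i,\qquad D'\setminus F\subset\bigcup\nolimits_ih_i(Y_i).
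\]
The limit $h$ matches on every $Y_i$, and hence takes $D\setminus F$ onto $D'\setminus F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\Kh$ with $\bQ$ by Theorem~\ref{cube}. The set $\D\cap F$ consists of the balls of positive finite radius, so it is the arc $F$ without its endpoints. The same is true of $\bc\cap F$, $\bS\cap F$ and $\bs\cap F$. Now combine Lemma~\ref{model}, Theorem~\ref{hyper} and Lemma~\ref{unique}, applied in case (3) to the complements. The resulting element of $\cH$ fixes $*$ and takes $\D$ onto the required set. The last assertion of the theorem follows from Lemma~\ref{borel}.
\end{proof}

\section{Quotients of hyperspaces}\label{sec:quot}

Write $\bQ=\mathbb D_0\times\bQ'$ and $P=\bQ'\setminus\{0\}$. By the Tietze--Gleason theorem $\bQ$ and $\bQ'$ are equivariant absolute retracts. So their orbit spaces are absolute retracts by Antonyan's theorem~\cite{An90}. Thus $P/G$ is an ANR. Being a $G$-ANR, $P$ has the equivariant homotopy type of a $G$-CW complex~\cite{AE}.

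\begin{lem}\label{contr}
If a closed subgroup $H\le O(n)$ is not transitive on $\Sp$, then $P$ contracts $H$-equivariantly to an $H$-fixed point.
\end{lem}

\begin{proof}
The space $\Sp/H$ is connected and is not a point, so the $H$-invariant continuous functions on $\Sp$ form an infinite-dimensional space. Hence there is an $H$-fixed point $z\in P$ with infinitely many nonzero coordinates.

For $x\in P$ set $\nu(x)=\max_l|x_l|/l$ and $r(x)_l=(1-l\nu(x)/2)_+\,x_l$. Then $r$ is continuous and equivariant, and $r(x)$ is finitely supported. At an index where the maximum is attained, $r(x)_l$ is a positive multiple of $x_l\ne0$. So the segments from $x$ to $r(x)$ and from $r(x)$ to $z$ both avoid $0$.
\end{proof}

\begin{lem}\label{link}
If $n\ge3$ or $G$ is finite, then $P/G$ is contractible. Otherwise $H_4(P/G;\R)\ne0$.
\end{lem}

\begin{proof}
In the first case let $H$ be the normalizer in $G$ of a maximal torus. It meets every component of $G$, and $\chi(G/H)=1$. The identity component of $H$ is a torus, which is trivial if $n=2$. So $H$ is not transitive on $\Sp$, and by Lemma~\ref{contr} both $P$ and $P/H$ are contractible.

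Oliver's transfer theorem~\cite{Ol,LMM} says that for a $G$-CW complex $X$ and any abelian coefficient group there is a homomorphism $H^*(X/H)\to H^*(X/G)$ whose composition with the pullback $H^*(X/G)\to H^*(X/H)$ is multiplication by $\chi(G/H)$ on $H^*(X/G)$. Hence $P/G$ is acyclic.

The $G$-orbit of an $H$-fixed point is connected. Therefore $\pi_1(P)\to\pi_1(P/G)$ is onto~\cite[Corollary II.6.3]{Br}. A simply connected acyclic ANR is contractible.

In the remaining case $G$ is $SO(2)$ or $O(2)$, and it acts on $P$ with finite isotropy groups. The real cohomology of $P/G$ is then that of the Borel construction. Since $P$ is contractible by Lemma~\ref{contr}, this is $H^*(BG;\R)$, which is nonzero in degree $4$.
\end{proof}

\begin{lem}\label{Qman}
The space $(\bQ\setminus F)/G$ is a $Q$-manifold. If $n\ge3$ or $G$ is finite, then $\bQ/G$ is homeomorphic to $Q$, and $F$ is a $Z$-set in it.
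\end{lem}

\begin{proof}
The deformations $f$ and $f''$ from Lemma~\ref{model} descend to the orbit space. They show that any two maps $Q\to(\bQ\setminus F)/G$ can be approximated by maps with disjoint images, one inside $\bs/G$ and one outside it. By Toru\'nczyk's theorem~\cite{To}, a locally compact ANR with this disjointness property is a $Q$-manifold, and a compact absolute retract with this property is homeomorphic to $Q$. So it remains to show that $F$ is a $Z$-set in $\bQ/G$ under the stated assumption.

The point $0\in\bQ'$ has arbitrarily small neighborhoods of the form
\[
U=\{x\in\bQ':|x_l|\le\e\text{ for }l\le N\}.
\]
Rescaling coordinates identifies $(U\setminus\{0\})/G$ with $P/G$, which is an absolute retract by Lemma~\ref{link}. Hence the inclusion of the frontier of $U/G$ extends to a map $U/G\to(U\setminus\{0\})/G$. Extend this map by the identity to $\bQ'/G$, and multiply by the identity of $\mathbb D_0$. We obtain self-maps of $\bQ/G$ that miss $F$ and are arbitrarily close to the identity.
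\end{proof}

\begin{proof}[Proof of Theorem~\ref{quot}]
By Theorem~\ref{main} we may replace $(\K_s,\D)$ by $(\bQ\setminus\{*\},D)$, where $D$ is $\bc$, $\bS$ or $\bs$.

(1) By Lemma~\ref{Qman}, applied to $G$ and to the trivial group, the arc $F$ is a $Z$-set in the Hilbert cubes $\bQ/G$ and $\bQ$. The usual $Z$-set unknotting theorem~\cite[Theorem 11.1]{Ch} gives a homeomorphism $\bQ/G\to\bQ$ that is the identity on $F$.

Under the orbit map, $Z_G$-sets and separating deformations descend to the corresponding objects for the trivial group, while compact sets and $F_{\sigma\delta}$ sets lift. Also $\bc/G$ is $F_{\sigma\delta}$, since it is defined in terms of the invariant functions $|x_l|$. Hence the conclusions of Lemma~\ref{model} hold, with the trivial group, for the images of $\bc$, $\bS$ and $\bQ\setminus\bs$ in $\bQ/G$. Lemma~\ref{unique} for the trivial group now gives a homeomorphism $\bQ/G\to\bQ$ that is the identity on $F$ and takes $D/G$ onto $D$.

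(2) Let $b$ be the class of the unit disk, which is an interior point of the arc $F$ in $\bQ/G=\mathbb D_0\times\bQ'/G$. With real coefficients, the local homology of $\K_s/G$ at $b$ in degree $6$ is
\[
H_5(\bQ'/G,P/G)\cong H_4(P/G)\ne0.
\]
So $\{b\}$ is not a $Z$-set. Its complement is not contractible, because $\K_s/G$ is contractible. Off $F$ the local homology vanishes by Lemma~\ref{Qman}, and so $\K_s/G$ is not homogeneous.

The equivariant homotopy $K\mapsto q_t(K)+t\mathbb B$ instantly pushes $\K_s$ into $\B_p$. Thus $\D/G$ is homotopy dense in $\K_s/G$, and for every open $U\subset\K_s/G$ the inclusion $U\cap(\D/G)\to U$ is a homotopy equivalence. So the two spaces have the same local homology at the points of $\D/G$. Since $\D/G$ contains $b$ as well as points off $F$, it is not homogeneous either.
\end{proof}

\begin{rmk}\label{nbhd}
For all $n$ and $G$, every point of $\K_s/G$ has a basis of contractible open neighborhoods. Off $F$ this follows from Lemma~\ref{Qman}. At a point of $F$ use the quotients of the open metric balls about it, which are invariant and convex. By homotopy density, intersecting these neighborhoods with $\D/G$ gives such bases in $\D/G$.
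\end{rmk}

\begin{rmk}
In case (1) of Theorems~\ref{main} and~\ref{quot} we used only that $\D$ is an invariant $F_{\sigma\delta}$ subset of $\B^{1,1}$ with $\D\cap\cL=\B^k_p$. Let $\B_d$ be the hyperspace of bodies in $\K_s$, for $n=3$, whose boundary metric is intrinsically $C^\infty$. By~\cite{Be2} it is an $F_{\sigma\delta}$ subset of $\B^{1,1}$, and its members of positive intrinsic curvature lie in $\B_p$.

If $K\in\B_d\cap\cL$, then the inverse Gauss map is Lipschitz. So the area of a Borel subset of $\partial K$ is at most a constant times the area of its spherical image, which by Alexandrov's theorem is its total intrinsic curvature. Hence the curvature is positive, and $\B_d\cap\cL=\B_p$. Both theorems therefore apply to $\B_d$. By~\cite[Theorem 1.1]{Be2}, the Gromov--Hausdorff spaces of smooth $2$-spheres of nonnegative curvature and of positive curvature are then both homeomorphic to $\Sigma^\omega$.
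\end{rmk}

\begin{rmk}\label{minkowski}
For $\kappa>0$, the bodies in $\B_p$ of Gaussian curvature $>\kappa$ form a $G$-equivariant absolute retract, and so do those of curvature $\ge\kappa$. Indeed, by uniqueness and continuity of the solution to the Minkowski problem~\cite[Chapter 8]{Sch}, the harmonic expansion of the surface area measure embeds $\B_p$ equivariantly into $\V$. By existence and regularity of the solution~\cite{CY}, the image is the set of positive $C^\infty$ densities with no $V_1$-component. The density is the reciprocal of the curvature. So either curvature condition defines an invariant convex subset of $\V$, and this subset contains a fixed point. For a compact Lie group such a set is an equivariant absolute retract~\cite{An05}.
\end{rmk}

\end{document}
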